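# The span of the Jones polynomial without properness, and a counterexample to the Qazaqzeh–Chbili–Lowrance conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamada proved that the Jones polynomial of a proper connected alternating virtual diagram with $c$ crossings and supporting genus $g$ has span $c-g$. We extend this to exact formulas for non-proper diagrams. The formulas hold in every genus under a sparseness condition, and in genus one for all reduced diagrams outside one explicit case. We then settle the conjectured converse for classical knots: there are non-adequate knots whose Jones span equals the crossing number minus the Turaev genus. The converse becomes true for all knots if Turaev genus is replaced by Khovanov thickness.

## 1. Known results and new results

Let $V_D(t)$ be the Jones polynomial, with $t=A^{-4}$. Spans are measured in $t$, so they are a quarter of those in [K]. All diagrams are connected. For a diagram with $m$ connected components, add their spans and then add $m-1$.

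An alternating virtual diagram $D$ with $c$ crossings lies cellularly on a closed oriented surface of genus $g$. It has two dual checkerboard graphs $G_A$ and $G_B$. Their vertices are the circles of the all-$A$ and all-$B$ states, and their edges are the crossings. The diagram is *proper* exactly when neither graph has a loop.

Every classical diagram is alternating on its Turaev surface, with the same Kauffman bracket [DFKLS]. For such diagrams, proper means *adequate*. The Turaev genus $g_T(K)$ is the least genus of this surface over all diagrams of $K$.

### Known results

- Kamada [K] proved $\operatorname{span}V_D=c-g$ for proper $D$, extending the Kauffman–Murasugi–Thistlethwaite theorem. Okamura and Sakai [OS] extended her companion result on virtualized crossings.
- Boden–Karimi [BK], Boden–Karimi–Sikora [BKS] and Miller [M] weakened properness by replacing $V_D$ with richer invariants. Their formulas do not give the span of $V_D$ itself.
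- Bae and Morton [BM] computed the two coefficients that decide whether the span equals $c-g$. For classical almost alternating diagrams, the first two potential coefficients at each end are computed in [DL, LS].
- For non-split classical links, $\operatorname{span}V_L\le c(L)-g_T(L)$, with equality for adequate links [BM, DFKLS, Th, Ab]. Qazaqzeh, Chbili and Lowrance conjectured that equality characterizes adequate links [QCL, Conjecture 1.2], and proved this in Turaev genus one. They note a gap in the general proof proposed in [QC]; see also [G+]. They further conjectured that the Kauffman polynomial satisfies $\operatorname{span}_aF_L\le c(L)-2g_T(L)$.

### New results

Let $G$ be $G_A$ or $G_B$. Two cycles of $G$ *cross* if their mod 2 intersection number is $1$. A loop is *isolated* if it crosses no loop. Let $\iota(G)$ be the number of isolated loops. Put $\kappa(G)=\sum_S(-1)^{|S|}$, where $S$ runs over the sets of pairwise non-crossing, non-isolated loops, including the empty set.

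For a set $F$ of edges, let $h(F)$ be its rank (the size of a maximal forest in $F$) plus the genus of its regular neighbourhood. Call $G$ *sparse* if $h(F)>k$ whenever the cycles of $F$ together cross exactly $k\ge1$ isolated loops.

**Theorem 1.** *For every connected alternating virtual diagram,*
$$\operatorname{span}V_D=c-g-\omega(G_A)-\omega(G_B),$$
*where the integers $\omega(G)\ge0$, defined in Section 2, satisfy the following.*

*(a) If $G$ is sparse, then $\omega(G)\ge\iota(G)$, with equality if and only if $\kappa(G)\neq0$.*

*(b) Suppose the loops of $G$ lie at distinct, pairwise non-adjacent vertices, and none is crossed by a cycle of length two. Then $\omega(G)$ is the number of loops.*

*(c) Suppose $g=1$ and $G$ has no contractible loop. If $G$ has no loops, or has two crossing loops, then $\omega(G)=0$. Otherwise its $k\geq 1$ loops are isotopic. Let $\ell$ be the least length of a cycle crossing them. Let $\lambda$ be the number of such shortest cycles, after identifying edges that are homotopic rel endpoints. Then*
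$$\omega(G)=\min(k,\ell-1),$$
*unless $k=\ell-1$ and $\lambda=1$, in which case $\omega(G)>k$.*

Kamada's theorem is the loopless case. The case $\iota=0$ of (a) is the Bae–Morton criterion.

**Theorem 2.** *There are infinitely many non-adequate classical knots $K$ with*
$$g_T(K)=2\qquad\text{and}\qquad \operatorname{span}V_K=c(K)-g_T(K).$$
*They also satisfy $\operatorname{span}_aF_K>c(K)-2g_T(K)$. Thus both conjectures of [QCL] stated above are false.*

By [QCL], genus two is the least possible. The knots form an explicit family $K_M$, and we prove the assertions for all sufficiently large odd $M$. The proof gives no numerical threshold.

Let $w(K)$ be the width of reduced Khovanov homology over $\mathbb F_2$, normalized so that alternating knots have width $1$.

**Theorem 3.** *A classical knot $K$ is adequate if and only if $\operatorname{span}V_K=c(K)-(w(K)-1)$.*

In particular, Khovanov width cannot certify that $g_T(K_M)=2$. We obtain that lower bound by recovering part of a hypothetical almost alternating diagram from the Jones polynomial and the signature, and then contradicting planarity.

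Throughout,
$$y=-t,\qquad \delta=-A^2-A^{-2},\qquad q=\delta^2=-\frac{(1-y)^2}{y}.$$
Note that $A^{\mp2}\delta=y^{\pm1}-1$.

## 2. Proof of Theorem 1

Let $s_A,s_B$ be the numbers of vertices of $G_A,G_B$, so that $s_A+s_B=c+2-2g$. The state with $B$-smoothings exactly at $F$ is the boundary of a neighbourhood of the spanning subgraph $F\subset G_A$. By Euler's formula it has $s_A+|F|-2h(F)$ circles. Hence $\langle D\rangle=A^c\delta^{s_A-1}U_{G_A}(y)$, where
$$U_G(y)=\sum_{F\subset E(G)}(y-1)^{|F|}q^{-h(F)}\in\mathbb Z[[y]].$$
Define $\omega(G)$ to be the order of $U_G$ at $y=0$. The highest $A$-degree of $\langle D\rangle$ is then $c+2s_A-2-4\omega(G_A)$. By taking mirror images, the lowest is $-c-2s_B+2+4\omega(G_B)$. This gives the span formula.

The function $h$ is monotone. The genus of a neighbourhood of $F$ is half the rank of the mod 2 intersection form on its cycle space. In particular, $h(F)=0$ exactly when $F$ consists of pairwise non-crossing loops.

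Let $I$ be the set of isolated loops. For $F\subset E(G)\setminus I$, let $J(F)\subset I$ consist of the loops crossed by no cycle of $F$. If $S\subset I$, adding a loop of $J(F)$ to $F\cup S$ changes neither rank nor genus. Summing over the presence or absence of that loop gives a factor $1+(y-1)=y$. Therefore
$$U_G=\sum_{F\subset E(G)\setminus I}y^{|J(F)|}\sum_{S\subset I\setminus J(F)}(y-1)^{|F|+|S|}q^{-h(F\cup S)}.\tag{1}$$
The term indexed by $F$ is divisible by $y^{|J(F)|+h(F)}$.

**(a)** If $h(F)>0$, sparseness gives $|J(F)|+h(F)>\iota$. If $h(F)=0$, then $J(F)=I$ and the term is $y^\iota(y-1)^{|F|}$. Thus $U_G=\kappa y^\iota+O(y^{\iota+1})$.

**(b)** All loops are isolated, so $\kappa=1$. Suppose the cycles of $F$ cross $k\ge1$ loops. The base vertex of each of these loops lies on a cycle of $F$ of length at least three. It therefore has two neighbours in $F$, and neither carries a loop. A component of $F$ containing $j\ge1$ of these base vertices thus has at least $j+2$ vertices. So $F$ has rank greater than $k$, and (a) applies.

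**(c)** Two essential loops of $G$ either cross or are isotopic. If there are $s$ isotopy classes, then $U_G(0)=1-s$. This settles the case $s\ne1$.

Let $s=1$. In (1), the sets $F$ with no crossing cycle contribute $y^k+O(y^{k+1})$. Every other $F$ has $h(F)\ge\ell-1$. It contributes in degree $\ell-1$ only if $S=\emptyset$ and $F$ has rank $\ell-1$ and genus zero.

All edges of such an $F$ have both ends on one shortest crossing cycle $C$. None joins non-consecutive vertices of $C$, since that would give a shorter crossing cycle. As $F$ has genus zero, each 2-cycle of $F$ is contractible or isotopic to $C$. If $\ell\ge3$, all these 2-cycles are contractible. If $\ell=2$, the edges form exactly two homotopy classes, since a third would produce a simple cycle with non-primitive, nonzero homology class.

So these sets $F$ are obtained by choosing a nonempty subset of each of the $\ell$ homotopy classes of edges along $C$, and every such choice occurs. Their total leading contribution is $(-1)^\ell(-y)^{\ell-1}=-y^{\ell-1}$. Hence
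$$U_G=y^k-\lambda y^{\ell-1}+O\big(y^{\min(k+1,\ell)}\big),$$
which proves (c). ∎

## 3. Signed plane graphs

In Sections 3–5, $G=(V,E)$ is a connected plane graph with integer edge weights $m_e$. An edge of weight $m$ abbreviates $|m|$ parallel edges with the sign of $m$. We regard $G$ as the Tait graph of a classical diagram $D(G)$. In the state bounding a spanning subgraph $F$, a positive edge is $B$-smoothed when it lies in $F$, and a negative edge is $B$-smoothed when it does not.

Let $k(F)$ be the number of components of $(V,F)$. Put $r=|V|-1$, $\varepsilon=\sum m_e$, and
$$Z_G=\sum_{F\subset E}q^{k(F)}\prod_{e\in F}(y^{m_e}-1),\qquad W_G=\frac{Z_G}{q\,(y-1)^r}.\tag{2}$$
We use the following standard facts.

- The state sum gives $\langle D(G)\rangle=A^{\varepsilon-2r}W_G$. In particular $Z_G\neq0$, since a bracket evaluates to $\pm$ a power of $2$ at $A=1$.
- If all edges are positive, then $W_G=T_G(y^{-1},y)$, where $T$ is the Tutte polynomial.
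- $Z_G$ is the Potts partition function. It is the sum, over $q$-colourings of $V$, of the product of $y^{m_e}$ over monochromatic edges, extended polynomially in $q$.
- Let $Q_G(\phi)=\sum_{e=ab}m_e(\phi_a-\phi_b)^2$ be the Goeritz form, on integer functions on $V$ modulo constants. Then $W_G(1)=\det Q_G$, and $D(G)$ is a knot diagram exactly when this number is odd.

Suppose $D(G)$ represents a knot $K$, and let $\nu$ be the number of negative eigenvalues of $Q_G$. The Gordon–Litherland formula [GL] reads
$$\sigma(K)=r-2\nu-\tfrac12(\varepsilon+\mathrm{wr}).$$
Here $\mathrm{wr}$ is the writhe, and the positive trefoil has signature $-2$. Substituting in $V_K=(-A^3)^{-\mathrm{wr}}\langle D(G)\rangle$ gives
$$\Phi_K(y):=t^{3\sigma(K)/2}V_K(t)=(-1)^\nu y^{\,2r-3\nu-\varepsilon}\,W_G(y).\tag{3}$$
The polynomial $\Phi_K$ is a knot invariant, and it is unchanged by mutation.

The next two lemmas are versions of results of Dasbach–Lowrance and Lowrance–Spyropoulos [DL, LS]. We prove them in the form we need.

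**Lemma 4.** *Let $G$ have weights $\pm1$, no loops or bridges, and exactly one negative edge $d=uv$. Let $H=G-d$, and let $H'$ be its underlying simple graph.*

*(i) If $\operatorname{dist}_H(u,v)\ge3$, and $H'$ has $P$ paths of length three from $u$ to $v$, then*
$$W_G=-y^{1-r}\big(1+(|E(H')|+1-r-P)\,y+O(y^2)\big).$$

*(ii) If no set of at most two edges separates $u$ from $v$ in $H$, then the highest term of $W_G$ is $y^{\varepsilon-r}$.*

*Proof.* (i) Combine parallel edges into weighted edges. Put $a_e=y^{m_e}-1$ and $\tau_e=a_e/(q+a_e)$. The flow expansion of the Potts function gives
$$W_G=y^{-r}(1-y)^r\prod_e\Big(1+\frac{a_e}q\Big)\sum_F \mathrm{Fl}_F(q)\prod_{e\in F}\tau_e .$$
The flow polynomial $\mathrm{Fl}_F$ vanishes if $F$ has a bridge. Otherwise it is monic, of degree the nullity of $F$.

For a positive edge, $1+a_e/q=1+y+O(y^2)$ and $\tau_e=y+O(y^2)$. For $d$ these quantities are $-y/(1-y)$ and $y^{-1}$. So the order of the term of a bridgeless $F$ is its rank, reduced by two if $d\in F$.

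A nonempty bridgeless $F$ has rank at least two. If it contains $d$, its rank is at least three, with equality exactly for the $P$ four-cycles through $d$. Each of these contributes $-y+O(y^2)$. The sum over $F$ is therefore $1-Py+O(y^2)$, which proves (i).

(ii) Deletion and contraction give $W_G=T_H(y^{-1},y)-y^{-1}T_{G/d}(y^{-1},y)$. Let $G^*$ be the dual graph, with the same signs. Tutte duality gives $W_{G^*}(y^{-1})=-yW_G(y)$. Now apply (i) to $G^*$, which has rank $\varepsilon+2-r$. ∎

**Lemma 5.** *Suppose $g_T(K)\le1$ and $\Phi_K$ has a negative coefficient. Then some knot with the same $\Phi$ has a Tait graph $G$ as in Lemma 4, with no edge parallel to $d$, with $\nu\le1$, and with one of these properties:*

*(A) $\operatorname{dist}_H(u,v)\ge3$, and some two edges separate $u$ from $v$ in $H$;*

*(B) no set of at most two edges separates $u$ from $v$ in $H$.*

*Proof.* A knot of Turaev genus zero is alternating. A knot of Turaev genus one is related by mutations to an almost alternating knot [AL, Corollary 1.3]. So $\Phi_K$ is realized by a knot whose Tait graph has weights $\pm1$ and at most one negative edge. Choose such a graph $G$ with the fewest edges.

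The Tutte polynomial has nonnegative coefficients, so $G$ has a negative edge $d=uv$. There are no loops or bridges, since these are nugatory crossings. No edge is parallel to or in series with $d$, since after flypes and mutations the pair would cancel by a second Reidemeister move.

Suppose both (A) and (B) fail. Then $H$ contains a path $u,z,v$ and a two-edge cut $\{e,e'\}$ separating $u$ from $v$. By symmetry, assume $e$ is the edge $uz$ of the path. The side of the cut containing $u$ is attached to the rest of $G$ only at $u$ and at one end of $e'$. A flype moves $e'$ past this subgraph, after which $u$ meets only $d,e,e'$.

A third Reidemeister move replaces this star by a triangle whose two edges at $v$ are negative and whose third edge is positive. The new negative edge $zv$ cancels the positive edge $zv$. The result has one negative edge and two fewer edges than $G$, a contradiction.

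Finally, $Q_G$ is positive definite on the hyperplane $\phi_u=\phi_v$, so $\nu\le1$. ∎

## 4. The knots

Take a plane $K_{2,3}$ with parts $\{x_1,x_2\}$ and $\{p_1,p_2,p_3\}$. Give $x_ip_j$ the weight $n_{ij}$. Let $f_{jk}$ be the face containing $p_j$ and $p_k$. Form $\Gamma_0$ by adding:

- in $f_{12}$, a path of two negative edges from $p_1$ to $p_2$;
- in $f_{23}$, a path of two negative edges from $p_2$ to $p_3$;
- in $f_{13}$, one positive edge $p_1p_3$.

For odd $M\ge3$, set $n_{ij}=M^{3(i-1)+j}$ and $N=\sum n_{ij}$. The resulting diagram $D_M$ has $N+5$ crossings.

In the spanning-tree sum for $\det Q_{\Gamma_0}$, a negative path that is only partly used contributes a factor $-2$. Hence
$$\det Q_{\Gamma_0}\equiv\Big(\sum_jn_{1j}\Big)\Big(\sum_jn_{2j}\Big)\equiv1\pmod 2,$$
and $D_M$ represents a knot $K_M$.

The all-$A$ state bounds the spanning subgraph of negative edges and has $3$ circles. The all-$B$ state bounds that of the positive edges and has $N$ circles. So the Turaev surface of $D_M$ has genus $2$. The crossing $p_1p_3$ joins an all-$A$ circle to itself, so $D_M$ is not adequate.

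We now use vertex names also for the values of $\phi$. The midpoints of the negative paths span the block $\operatorname{diag}(-2,-2)$ of $Q_{\Gamma_0}$. Its Schur complement is $L_n+R$, where
$$L_n=\sum_{i,j} n_{ij}(x_i-p_j)^2,\qquad R=(p_1-p_3)^2-\tfrac12(p_1-p_2)^2-\tfrac12(p_2-p_3)^2.\tag{4}$$
This is positive definite because all $n_{ij}\ge3$. So $\nu=2$ and $\Phi_{K_M}=y^{9-N}W_{\Gamma_0}$.

**Lemma 6.** *The highest term of $\Phi_{K_M}$ is $y^6$, and at the other end*
$$\Phi_{K_M}=-y^{3-N}\big(1+O(y^2)\big).$$
*In particular, $\operatorname{span}V_{K_M}=N+3$.*

*Proof.* Put $\alpha=y+y^2$, $\beta=1+y^2$ and $X_{ij}=y^{n_{ij}}$. Summing over the colour of the midpoint of a negative path gives $(1-y)y^{-2}\alpha$ if its ends have different colours, and $(1-y)y^{-2}\beta$ otherwise. Summing over the five colour patterns on $p_1,p_2,p_3$ gives
$$\begin{aligned}
y^4(1-y)^4W_{\Gamma_0}={}&(q-1)(q-2)\alpha^2\prod_i(q-3+X_{i1}+X_{i2}+X_{i3})\\
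&+(q-1)\alpha\beta\prod_i(q-2+X_{i1}X_{i2}+X_{i3})\\
&+(q-1)\alpha\beta\prod_i(q-2+X_{i2}X_{i3}+X_{i1})\\
&+(q-1)y\alpha^2\prod_i(q-2+X_{i1}X_{i3}+X_{i2})\\
&+y\beta^2\prod_i(q-1+X_{i1}X_{i2}X_{i3}).
\end{aligned}$$
The highest term is $y^{N+5}$, from the last line. The parts of negative degree of the five lines are
$$y^{-2}+3y^{-1},\qquad -y^{-2},\qquad -y^{-2},\qquad 0,\qquad y^{-1}.$$
Their sum is $-y^{-2}(1-4y)$. Now divide by $y^4(1-y)^4$ and multiply by $y^{9-N}$. ∎

## 5. Proof of Theorem 2

**Proposition 7.** *For all sufficiently large odd $M$, $g_T(K_M)=2$.*

*Proof.* Suppose that $g_T(K_M)\le1$ for infinitely many odd $M$. For each of these, choose a graph $G=G_M$ by Lemma 5. We pass to subsequences freely.

### Step 1. The form $Q_G$ is positive definite, and $r$ is bounded along a subsequence

In case (B), Lemma 4(ii) and (3) show that $\Phi$ has highest term $(-1)^\nu y^{r-3\nu}$. Lemma 6 gives $\nu=0$ and $r=6$.

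Suppose instead that (A) holds along a subsequence. Comparing Lemma 4(i) with Lemma 6 gives $\nu=0$ and
$$|E(H')|-P=|V|-2.$$
Delete from $H'$ the middle edges of the $P$ paths of length three from $u$ to $v$. Every vertex remains connected to $u$ or $v$, and $|V|-2$ edges remain. So what remains is a forest with two components.

Let the *core* consist of $d$ and all edges of $G$ on these paths. Then $G$ is obtained from the core by attaching trees of parallel classes. Each attached class has multiplicity $m\ge2$, since $G$ has no bridge. It multiplies $Z$ by $q-1+y^m$, which has degree $m$. So $\varepsilon-\deg Z$ is the same for $G$ and for its core.

By (2), (3) and $\deg\Phi=6$, we have $r=7+\varepsilon-\deg Z_G$. It therefore suffices to bound $\varepsilon-\deg Z$ for the core.

Each of the paths uses one of the two cut edges. So there are at most two vertices, other than $u$ and $v$, which together meet every middle edge. Let $S$ consist of these vertices together with $u$ and $v$. Every other core vertex has two or three neighbours in the core, all in $S$. Only boundedly many have three neighbours, because $G$ contains no $K_{3,3}$. The rest form boundedly many bundles of parallel two-step paths between vertices of $S$.

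Pass to a subsequence in which the number of paths in each bundle is constant or tends to infinity. Outside the growing bundles, we may assume that the simple graph is fixed and that each multiplicity is constant or tends to infinity.

Each growing piece has two terminals. It contributes a Potts weight $a$ if they have equal colours, and $b$ otherwise. For a parallel class, $(a,b)=(y^m,1)$. For a bundle whose paths have multiplicities $(m_i,m_i')$,
$$a=\prod_i(q-1+y^{m_i+m_i'}),\qquad b=\prod_i(q-2+y^{m_i}+y^{m_i'}).$$
In both cases $\deg a$ is the number of edges in the piece, and $\deg a-\deg b\to\infty$.

Consequently $Z_{\rm core}/\prod a$ converges, as a formal Laurent series in $y^{-1}$, to $Z$ of the fixed signed planar graph obtained by contracting all growing pieces. This limit is nonzero. Hence $\varepsilon-\deg Z$ is eventually constant, as required.

### Step 2. The growing edges form a $K_{2,3}$

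By Step 1 we may assume that the $G_M$ are weightings of one simple plane graph $\Gamma$. The edge $d$ has weight $-1$, and the other weights are positive. We may also assume that each weight is constant (a *light* edge) or tends to infinity (a *heavy* edge).

Let $\Gamma_h$ be the subgraph formed by the heavy edges, and let $\rho$ be its rank. Define $W_\Gamma(y;X)$ by replacing $y^{m_e}$ in (2) with a variable $X_e$ for each heavy edge.

Split $F$ into its heavy and light parts $F_h$ and $F_l$. The term of $F$ has order $2(k(F)-1)+|F_l|-r$ at $y=1$. Since
$$k(F)+|F_l|\ge k(F_h)\ge|V|-\rho,$$
this order is at least $-\rho$. Equality holds exactly when $F_h$ has rank $\rho$ and $F_l$ is a spanning tree of $\Gamma/\Gamma_h$. By the matrix-tree theorem,
$$(y-1)^\rho W_\Gamma(y;X)\big|_{y=1}=\Delta\, C_{\Gamma_h}(X),\qquad C_{\Gamma_h}(X)=\sum_{\operatorname{rank}F_h=\rho}\ \prod_{e\in F_h}(X_e-1).\tag{5}$$
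Here $\Delta$ is the determinant of $Q_G$ on the functions that are constant on each component of $\Gamma_h$. By Step 1, $\Delta>0$. The top monomial of $C_{\Gamma_h}$ has coefficient $1$, and its constant term is $(-1)^\rho T_{\Gamma_h}(1,0)\ne0$.

Formula (5) also applies to $\Gamma_0$, with $\rho=4$, $\Delta=4$ and
$$C_{K_{2,3}}=\prod_{j=1}^3(X_{1j}X_{2j}-1)-\prod_{j=1}^3(X_{1j}+X_{2j}-2).\tag{6}$$
Equality of the invariants $\Phi$ gives
$$W_\Gamma(y;y^{m})=y^{s}\,W_{\Gamma_0}(y;y^{n})\tag{7}$$
for some integers $s=s(M)$.

Let $\mathcal A$ be the additive group generated by the sequences $m_e$, $n_{ij}$ and $s$. By a diagonal argument, assume that every element of $\mathcal A$ is eventually constant or tends to $\pm\infty$. Write $a\sim b$ if $a-b$ is eventually constant. Then $\mathcal A/{\sim}$ is a totally ordered group. The subset sums of the $n_{ij}$ lie in distinct classes.

Each side of (7) is a fixed finite sum of terms $f(y)y^a$, where $a\in\mathcal A$ and $f$ is a rational function independent of $M$. After clearing denominators, terms with inequivalent exponents have disjoint supports for large $M$. Hence **(7) holds separately in each class of exponents.**

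Multiply these identities by $(y-1)^{\max(\rho,4)}$ and put $y=1$. By (5), we obtain $\rho=4$ and
$$\Delta\, C_{\Gamma_h}(\xi^{m})=4\,\xi^{s}\,C_{K_{2,3}}(\xi^{n})\tag{8}$$
in the group ring of $\mathcal A/{\sim}$, whose basis we write as $\xi^a$. The highest terms give $\Delta=4$. The lowest terms then give $s\sim0$ and $T_{\Gamma_h}(1,0)=7$.

For simple graphs, $T(1,0)$ is a positive integer and is multiplicative over blocks. By deletion and contraction, it increases strictly when an edge is added between non-adjacent vertices of a connected graph. Since $T_{K_4}(1,0)=6$ and $7$ is prime, some block of $\Gamma_h$ has at least five vertices. As $\rho=4$, the graph $\Gamma_h$ is 2-connected on five vertices.

Such a graph contains a 5-cycle or $K_{2,3}$. The value of $T(1,0)$ is $4$ for the 5-cycle, $6$ with one chord, and $8$ or $10$ with two chords. It is $7$ for $K_{2,3}$. Therefore $\Gamma_h\cong K_{2,3}$.

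The polynomial (6) has $34$ monomials, and they remain distinct on the right of (8). They must therefore remain distinct on the left. The six terms with coefficient $-4$ match the $m_e$ with the $n_{ij}$ up to $\sim$. The terms with coefficient $+1$ show that this matching respects the pairs of edges at the degree-two vertices.

So we can label the vertices of $\Gamma_h$ by $x_i,p_j$, and choose $J\subset\{1,2,3\}$, so that eventually
$$m_{x_ip_j}=\begin{cases}n_{ij}+\text{const},&j\notin J,\\ n_{3-i,j}+\text{const},&j\in J.\end{cases}\tag{9}$$

### Step 3. Recovering the form $R$

Since the subset sums of the $n_{ij}$ are inequivalent, the class-by-class identities now show that (7) holds with the $y^{n_{ij}}$ as independent variables. So it holds for arbitrary integers $n_{ij}$, with weights given by (9). Putting $y=1$ gives
$$\det Q_\Gamma=\det Q_{\Gamma_0}$$
as polynomials in the six variables $n_{ij}$.

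Let $\theta$ be the linear involution that replaces $p_j$ by $x_1+x_2-p_j$ for $j\in J$ and fixes the other coordinates. The block of $Q_\Gamma$ indexed by the vertices outside $\Gamma_h$ has determinant $\Delta=4$. Its Schur complement is $L_n\circ\theta+R'$, where $R'$ is independent of $n$. Therefore
$$\det(L_n+R'\circ\theta)=\det(L_n+R).$$
Put $B=R'\circ\theta-R$. The terms of degree three in $n$ give $\operatorname{tr}(L_n^{-1}B)=0$ for all positive real $n_{ij}$.

Normalize $x_1=0$, and put $s_j=n_{1j}+n_{2j}$ and $b_j=n_{2j}/s_j$. Completing squares,
$$L_n=\gamma x_2^2+\sum_js_j(p_j-b_jx_2)^2,\qquad \gamma=\sum_js_jb_j(1-b_j).$$
Use coordinates $(x_2,p_1,p_2,p_3)$, and let $e_j$ be the unit vector in the direction $p_j$. The trace identity becomes
$$\gamma^{-1}B(1,b_1,b_2,b_3)+\sum_js_j^{-1}B(e_j)=0$$
for all $s_j>0$ and $0<b_j<1$. Letting one $s_j$ tend to $0$ gives $B(e_j)=0$. Then $B(1,b_1,b_2,b_3)$ vanishes on an open set, so $B=0$. Thus $R'=R\circ\theta$.

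Write $R'=\sum c_{ab}(a-b)^2$, summed over unordered pairs of the five vertices. This expression is unique. We have the identity
$$(p_j+p_k-x_1-x_2)^2=\sum_{i=1}^2\big[(p_j-x_i)^2+(p_k-x_i)^2\big]-(p_j-p_k)^2-(x_1-x_2)^2.$$
Together with (4), it shows that for each $j\in\{1,3\}$,
$$\text{either}\quad c_{p_jp_2}=-\tfrac12,\qquad\text{or}\quad c_{p_jp_2}=\tfrac12\ \text{ and }\ c_{p_jx_1}\in\tfrac12+\mathbb Z.\tag{10}$$
The second alternative occurs when exactly one of $j$ and $2$ lies in $J$.

### Step 4. Planarity gives a contradiction

Each light edge, and each vertex outside $\Gamma_h$, lies in one of the three faces $f_{12},f_{23},f_{13}$ of $\Gamma_h$. So $R'$ is the sum of an integer combination of the $(x_i-p_j)^2$ and one Schur complement from each face.

Let $\Delta_{jk}$ be the determinant of the block of vertices inside $f_{jk}$, with value $1$ if there are none. By Step 1 these are positive integers, and their product is $\Delta=4$. The contribution of $f_{jk}$ to each $c_{ab}$ lies in $\Delta_{jk}^{-1}\mathbb Z$.

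Only $f_{12}$ contributes to $c_{p_1p_2}$, and only $f_{23}$ contributes to $c_{p_2p_3}$. By (10),
$$\Delta_{12}=\Delta_{23}=2,\qquad\Delta_{13}=1.$$

There is only one negative edge. By the symmetry of (10), we may assume it is not in $f_{12}$. Take the positive multigraph inside $f_{12}$ and identify its four boundary vertices to one root. The result has exactly $\Delta_{12}=2$ spanning trees. Apart from loops at the root, it is therefore a tree with one edge doubled.

In the Schur complement, the loops contribute nonnegative integers and the bridges contribute nothing. The doubled edge contributes nothing unless it meets the root. If it does, it contributes $\frac12(a-b)^2$, where $a,b$ are the boundary vertices at which its two edges end.

Hence $c_{p_1p_2}\ge0$. By (10), $c_{p_1p_2}=\frac12$, so $\{a,b\}=\{p_1,p_2\}$. Then $f_{12}$ contributes an integer to $c_{p_1x_1}$. So does $f_{13}$, and $f_{23}$ contributes nothing. Thus $c_{p_1x_1}\in\mathbb Z$, contradicting (10). This proves Proposition 7. ∎

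### Completion of the proof

Let $M$ be large and odd. By Lemma 6 and Proposition 7,
$$N+5\ge c(K_M)\ge\operatorname{span}V_{K_M}+g_T(K_M)=(N+3)+2.$$
So $\operatorname{span}V_{K_M}=c(K_M)-g_T(K_M)$, the diagram $D_M$ has minimal crossing number, and the knots are pairwise distinct.

Thistlethwaite [Th] proved that every minimal crossing diagram of an adequate link is adequate. Since $D_M$ is not adequate, neither is $K_M$.

For the last assertion, write the unnormalized Kauffman polynomial of $D=D_M$ as $\Lambda_D=\sum u_{ij}a^iz^j$. We follow the argument of [QCL, §3]. By [Th], every nonzero term has $|i|+j\le c$, and $D$ is adequate exactly when there are nonzero terms on both lines $i+j=c$ and $-i+j=c$.

The bracket $\langle D\rangle=\Lambda_D(-A^3,A+A^{-1})$ attains both extreme degrees $c+2s_A-2$ and $-c-2s_B+2$. So some term has $3i+j\ge c+2s_A-2$. This forces $i\ge s_A-1$, with equality only if $i+j=c$. Likewise some term has $i'\le1-s_B$, with equality only if $-i'+j'=c$. Since $D$ is not adequate, one of these inequalities is strict. Hence
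$$\operatorname{span}_aF_{K_M}>s_A+s_B-2=c(K_M)-2g_T(K_M).\qquad∎$$

## 6. Proof of Theorem 3

We use the spanning-tree complex of Roberts [R], in the form given by Jaeger [J, §§3–4]. Choose a basepoint on a knot diagram $D$, and assign independent variables to the edges of $D$ not containing it. Work over the field of rational functions over $\mathbb F_2$ in these variables.

The complex has one generator for each one-circle state. The differential has a component from $F$ to $F'$ when $F'$ is obtained by changing two $A$-smoothings to $B$-smoothings. Its coefficient is $1/a+1/b$, where $a$ and $b$ are the sums of the variables on the unbased circles of the two intermediate states. Jaeger proves that, for knots, the homology is reduced Khovanov homology over this field, graded by diagonals.

Let $D$ have $c=c(K)$ crossings and a Turaev surface of genus $g$. A one-circle state is a spanning subgraph $F\subset G_A$ with $|F|=s_A-1+2i$, where $i\in\{0,\dots,g\}$ is its genus. So the complex has the form
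$$C_0\to C_1\to\dots\to C_g,$$
with one term for each diagonal, and $C_0$ is spanned by the spanning trees of $G_A$. Hence $w(K)-1\le g$, and equality requires nonzero homology at $C_0$.

Suppose that $\operatorname{span}V_K=c-(w(K)-1)$. By Theorem 1, $w(K)-1=g$ and $\omega(G_A)=\omega(G_B)=0$.

Assume that $G_A$ has a loop. If no two loops crossed, then $U_{G_A}(0)$ would be $\sum(-1)^{|S|}$ over all sets $S$ of loops, which is $0$. So there are two crossing loops $e,f$.

For each spanning tree $F$, the state $F\cup\{e,f\}$ has one circle, and $F$ is the only spanning tree contained in it. The ends of $e$ and $f$ divide the circle of $F$ into four arcs. Number them cyclically, with the basepoint on arc $1$. The two unbased intermediate circles consist of arcs $2,3$ and of arcs $3,4$. So $a\neq b$, and the coefficient $1/a+1/b$ is nonzero.

The matrix of $C_0\to C_1$ therefore has an invertible diagonal submatrix of size $\dim C_0$. The homology at $C_0$ vanishes, a contradiction. So $G_A$ has no loops. The same argument for the mirror image shows that $G_B$ has none, and $D$ is adequate.

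Conversely, let $D$ be an adequate diagram. It has $c(K)$ crossings [Th], and $\operatorname{span}V_K=c-g$. We recall the standard width argument (compare [Ab]). In the reduced Khovanov complex, the all-$A$ state with every unbased circle labelled $x$ is the only generator of least quantum degree, because $h(F)>0$ for $F\ne\emptyset$. Likewise, the all-$B$ state with every unbased circle labelled $1$ is the only generator of greatest quantum degree. Both survive in homology, and they lie on the diagonals of $C_0$ and $C_g$. So $w(K)-1=g$. ∎

## References

- [Ab] T. Abe, *The Turaev genus of an adequate knot*, Topology Appl. 156 (2009).
- [AL] C. Armond, A. Lowrance, *Turaev genus and alternating decompositions*, arXiv:1507.02771.
- [BM] Y. Bae, H. Morton, *The spread and extreme terms of Jones polynomials*, J. Knot Theory Ramifications 12 (2003).
- [BK] H. Boden, H. Karimi, *The Jones–Krushkal polynomial and minimal diagrams of surface links*, arXiv:1908.06453.
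- [BKS] H. Boden, H. Karimi, A. Sikora, *Adequate links in thickened surfaces and the generalized Tait conjectures*, arXiv:2008.09895.
- [DFKLS] O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin, N. Stoltzfus, *The Jones polynomial and graphs on surfaces*, J. Combin. Theory Ser. B 98 (2008).
- [DL] O. Dasbach, A. Lowrance, *Invariants for Turaev genus one links*, arXiv:1604.03501.
- [GL] C. Gordon, R. Litherland, *On the signature of a link*, Invent. Math. 47 (1978).
- [G+] S. Goyal, J. Kou, C. R. S. Lee, E. Wu, H. Yang, A. Zhou, *On the Qazaqzeh–Chbili–Lowrance conjecture*, arXiv:2601.09077.
- [J] T. Jaeger, *A remark on Roberts' totally twisted Khovanov homology*, arXiv:1109.1805.
- [K] N. Kamada, *Span of the Jones polynomial of an alternating virtual link*, Algebr. Geom. Topol. 4 (2004), 1083–1101.
- [LS] A. Lowrance, D. Spyropoulos, *The Jones polynomial of an almost alternating link*, New York J. Math. 23 (2017), 1611–1639.
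- [M] K. Miller, *The homological arrow polynomial for virtual links*, arXiv:2207.02427.
- [OS] M. Okamura, K. Sakai, *Span of the Jones polynomials of certain v-adequate virtual links*, arXiv:2101.05999.
- [QC] K. Qazaqzeh, N. Chbili, *A simple characterization of adequate links*, arXiv:2404.03463.
- [QCL] K. Qazaqzeh, N. Chbili, A. Lowrance, *A characterization of adequate Turaev genus one links*, arXiv:2507.18855.
- [R] L. Roberts, *Totally twisted Khovanov homology*, Geom. Topol. 19 (2015).
- [Th] M. Thistlethwaite, *On the Kauffman polynomial of an adequate link*, Invent. Math. 93 (1988).
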